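\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\def\A{\mathcal{A}}
\def\M{\mathbb{M}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\o{\omega}
\def\sm{\setminus}

\title{Groups of every finite distality rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that for every $n \ge 2$ there is a pure group that is $n$-distal but not $(n-1)$-distal, answering a question of Chernikov and Westhead. We also show that an NIP expansion of a group or a field is distal as soon as it is strongly $n$-distal for some $n$, and that dense pairs of o-minimal expansions of ordered groups are not $n$-distal for any $n$.
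\end{abstract}

Mathematics subject classification: 03C45, 03C60, 20F18 \\
Key words: distality rank, indiscernible sequences, nilpotent groups

\tableofcontents

\section{Introduction}

P. Simon defined distal theories in \cite{Si} in order to single out the NIP theories that have no stable part.
R. Walker \cite{Wa} extended the notion to a hierarchy.
Roughly, a theory is $n$-distal if $n+1$ elements can be inserted together into an indiscernible sequence whenever any $n$ of them can.
The least such $n$ is the distality rank of the theory, and rank $1$ means distal.
Walker also introduced strong $n$-distality, a version with external parameters.

Random hypergraphs realize every finite rank, but it has been unclear whether groups and fields do.
A group operation tends to produce $n+1$ elements that satisfy a relation although any $n$ of them are independent, and this is what $n$-distality forbids.
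A. Chernikov and F. Westhead showed that an $n$-distal theory has no stably embedded infinite stable group (\cite{CW}, Proposition 5.6), and that infinite strongly $n$-distal fields have characteristic $0$.
They conjectured that every $n$-distal pure field is distal (\cite{CW}, Conjecture 5.10), and in the same place they asked the following:
\begin{itemize}
\item Is there, for every $n$, a pure group that is $(n+1)$-distal but not $n$-distal? Can it be taken strongly $(n+1)$-distal, or NIP?
\item Dense pairs of o-minimal structures need not be distal \cite{HN}. Are they $2$-distal?
\end{itemize}
For the related hierarchy of $n$-dependence, strict examples of pure groups come from Mekler's construction \cite{CH1} and from generic nilpotent groups \cite{DMRS}.
As is pointed out in \cite{CW}, the groups obtained from Mekler's construction are never $n$-distal.

In this paper we answer the first question positively: for every $n \ge 2$ and every odd prime $p$, there is an $\o$-categorical pure group of exponent $p$ and nilpotency class $2$ whose distality rank is exactly $n$.
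This is Theorem \ref{MAIN}.
The idea is to remove the stable sections of a generic nilpotent structure by putting a valuation on each layer.
The valuations are chosen so that they can be recovered from the multiplication.

If we ask for both strong $n$-distality and NIP, the answer is negative, and the hierarchy collapses completely.
By Theorem \ref{collapse}, every strongly $n$-distal NIP expansion of a group is distal.
In particular, the conjecture on fields holds for strong $n$-distality under NIP, in any language.
The assumption of NIP cannot be dropped from Theorem \ref{collapse} (Proposition \ref{strongex}).
The answer to the second question is negative for all o-minimal expansions of ordered groups (Proposition \ref{pairs}).

We do not settle the conjecture on fields in general.
The groups of Theorem \ref{MAIN} have the independence property, and we do not decide the variants of the first question in which the pure group is required to be only NIP, or only strongly $(n+1)$-distal.

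Section 2 contains the definitions.
In Section 3, we prove the negative results.
There we use a case of Simon's strong base change lemma \cite{Si}, and we hide a group element between other factors in a way that resembles J. Kilian's randomization of products \cite{Ki}.
In Section 4, we study indiscernible arrays in valued vector spaces and construct a generic valued algebra.
In Section 5, we code this algebra in a group, by a variant of A. I. Mal'cev's correspondence between rings and groups \cite{Ma}, and prove the main theorem.

\section{The setting}

We work in a monster model $\M$ of a complete first-order theory $T$.
Let $I$ be a linear order and $J=(a_i)_{i \in I}$ a sequence of finite tuples of the same length.
For a finite $F \subseteq I$, we write $a_F$ for the tuple $(a_i)_{i \in F}$, listed in increasing order.
For $s \in I$, we write $J \sm s$ for the sequence $(a_i)_{i \neq s}$.

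By a set of \emph{marked} indices we mean a finite set $P \subseteq I$ such that no $s \in P$ is an endpoint of $I$ or has an immediate predecessor or successor.
The other indices are \emph{unmarked}.

\begin{definition}[\cite{Wa}]
Let $n \ge 1$.
We say $T$ is \emph{$n$-distal} if the following holds whenever $P$ is a set of $n+1$ marked indices: if $J \sm s$ is indiscernible for every $s \in P$, then $J$ is indiscernible.

We say $T$ is \emph{strongly $n$-distal} if the following holds for every marked index $s$ and all small sets $D_1, \ldots, D_n$: if $J \sm s$ is indiscernible over $\bigcup_l D_l$, and $J$ is indiscernible over $\bigcup_{l \neq j} D_l$ for every $j$, then $J$ is indiscernible over $\bigcup_l D_l$.
\end{definition}

In the terminology of \cite{Wa}, the marked elements are the ones inserted into Dedekind cuts of the unmarked sequence.
A theory is \emph{distal} if it is $1$-distal.
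By \cite{Wa}, strong $n$-distality implies $n$-distality, which implies $(n+1)$-distality.

\begin{remark}\label{aclremark}
An infinite indiscernible sequence is indiscernible over $\mathrm{acl}^{eq}(\emptyset)$.
Thus, naming elements of $\mathrm{acl}^{eq}(\emptyset)$ does not affect $n$-distality.
\end{remark}

Recall that $T$ is NIP if for each formula $\chi(z;y)$ there is a bound $\mathrm{vc}(\chi)$ on the size of a set of $z$-tuples shattered by instances of $\chi$.
Equivalently, no formula with parameters changes its truth value infinitely often along an indiscernible sequence.
We will use the bound in the following form.

\begin{lemma}\label{vc}
Let $z_m^0, z_m^1$, $m \in S$, be tuples such that the type of $(z_m^{\epsilon(m)})_{m \in S}$ is the same for all $\epsilon: S \to \{0,1\}$.
Suppose there is some $e$ such that $\chi(z_m^0;e)$ and $\chi(z_m^1;e)$ have different truth values for every $m \in S$.
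Then $|S| \le \mathrm{vc}(\chi)$.
\end{lemma}

\begin{proof}
Given $S' \subseteq S$, choose $\epsilon$ so that $\chi(z_m^{\epsilon(m)};e)$ holds exactly for $m \in S'$.
Apply an automorphism taking $(z_m^{\epsilon(m)})_m$ to $(z_m^0)_m$.
The image of $e$ cuts out $S'$, so $(z_m^0)_{m \in S}$ is shattered.
\end{proof}

\section{Groups with NIP}

We first show that in an NIP theory, one failure of distality gives many that do not interact with each other.
No group is needed for this.

\begin{lemma}\label{many}
Suppose $T$ is NIP and not distal.
Then there are a formula $\varphi(x,y)$, sequences $J_\tau=(a_{\tau,i})_{i \in \Q}$ and finite tuples $w_\tau$, for $\tau \in \Q$, such that for every $\tau$,
\begin{enumerate}[(i)]
\item $J_\tau$ is indiscernible over $\{J_\sigma, w_\sigma : \sigma \neq \tau\}$;
\item $J_\tau \sm 0$ is indiscernible over $\{w_\sigma : \sigma \in \Q\}$;
\item $\varphi(a_{\tau,i},w_\tau)$ holds if and only if $i \neq 0$.
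\end{enumerate}
\end{lemma}

\begin{proof}
Let $(a_i)_{i \in I}$, with marked indices $s$ and $s'$, witness that $T$ is not distal.
There is a finite $F \supseteq \{s,s'\}$ such that $a_F$ does not have the type of an increasing tuple of unmarked elements.
Choose disjoint intervals around $s$ and $s'$ that contain no other index from $F$.
Put $x_i=a_i$ for $i$ in the first interval and $y_j=(a_j,a_{F \sm \{s,s'\}})$ for $j$ in the second.
Then there is a formula $\varphi$ such that $\varphi(x_i,y_j)$ holds unless $(i,j)=(s,s')$.

Call a pair $(X,Y)$ of sequences \emph{standard} if each pair of finite increasing subtuples has the same type as the corresponding tuples from $(x_i)_{i \neq s}$ and $(y_j)_{j \neq s'}$.
The sequences in a standard pair are mutually indiscernible, and $\varphi$ holds between their elements.
The original pair is standard if we omit either $x_s$ or $y_{s'}$.
Hence compactness gives the following.
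\begin{itemize}
\item[$(*)$] Given a standard pair $(X,Y)$ and a cut in each of $X$ and $Y$, there are $a$ and $b$ such that $\neg\varphi(a,b)$ holds and both $(X+a,Y)$ and $(X,Y+b)$ are standard. Here $a$ and $b$ are inserted in the given cuts.
\end{itemize}

Fix now a standard pair $(X,Y)$ with both sequences indexed by $\Q$.
For an irrational $\xi$ and a small set $A$, let $\lim(X,\xi/A)$ be the limit of the types over $A$ of the elements of $X$ as the index increases to $\xi$, and similarly for $Y$.
These limits exist by NIP.
The next claim is a case of the strong base change lemma of \cite{Si}, and we include Simon's argument.

\begin{claim}\label{slide}
For all $\xi$ and $A$, there are $a \models \lim(X,\xi/A)$ and $b \models \lim(Y,\xi/A)$ such that $\neg\varphi(a,b)$.
\end{claim}

\begin{proof}
Suppose not.
Then there are formulas $\psi(x)$ and $\psi'(y)$ in the two limit types such that $\psi(x) \wedge \psi'(y)$ implies $\varphi(x,y)$.
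On some interval of $\Q$, all elements of $X$ satisfy $\psi$ and all elements of $Y$ satisfy $\psi'$.
Choose irrationals $\xi_0<\xi_1<\cdots$ in this interval.
We enlarge the pair in $\o$ steps.
At step $m$, apply $(*)$ to the current pair and the cuts at $\xi_m$.
Either $\neg\psi(a)$ or $\neg\psi'(b)$ holds, and we insert one element for which this is so.
The result is a standard pair along which $\psi$ or $\psi'$ alternates infinitely often, contradicting NIP.
\end{proof}

For each $m<\o$, fix an irrational $\xi_m \in (m,m+1)$.
Choose recursively $a^m$ and $b^m$ as in Claim \ref{slide} for $\xi_m$, with $A$ consisting of $X$, $Y$ and the earlier choices.
If we insert all the $a^m$ into $X$, the pair remains standard.
Indeed, in any formula we may replace the $a^m$ chosen last by an element of $X$ with index just below $\xi_m$, and then repeat.
In the same way, the pair remains standard if we instead insert all the $b^m$ into $Y$.

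Let $w_m=b^m$, and let $J_m$ be the part of $X$ indexed by $(m,m+1)$ with $a^m$ inserted.
We reindex $J_m$ by $\Q$ so that $a^m$ has index $0$.
Then (ii) and (iii) hold, and the sequences $J_m$ are mutually indiscernible.
By Ramsey's theorem and compactness, there is an indiscernible sequence $(J_\tau,w_\tau)_{\tau \in \Q}$ with the same three properties.

It remains to prove (i).
Suppose a formula $\chi(z;e)$ distinguishes two increasing tuples from $J_\tau$, where $e$ comes from the pairs $(J_\sigma,w_\sigma)$ with $\sigma$ in a finite set $S \not\ni \tau$.
Then it distinguishes the corresponding two tuples from $J_{\tau'}$ for each of the infinitely many $\tau'$ in the same cut of $S$ as $\tau$.
Since the $J_{\tau'}$ are mutually indiscernible, this contradicts Lemma \ref{vc}.
\end{proof}

We now multiply the parameters $w_\tau$ together.
By NIP, the product can detect only a few of the exceptional elements $a_{\tau,0}$.
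On the other hand, each $w_\tau$ can be recovered from the product and the factors around it.

\begin{theorem}\label{collapse}
Let $T$ be the theory of a one-sorted NIP structure that expands a group.
If $T$ is strongly $n$-distal for some $n$, then $T$ is distal.
\end{theorem}

\begin{proof}
We may assume $n \ge 2$, and we write $m=n-1$.
Suppose $T$ is not distal, and apply Lemma \ref{many}.
The tuples $w_\tau$ are elements of the group $H=\M^k$ for some $k$.

Consider variables $(x_i)_{i \in \Q}$ and $D_1, \ldots, D_n$, where $D_j=(l_j,r_j)$ ranges over $H^2$ for $j \le m$, and $D_n=g$ ranges over $H$.
Put
$$w(D)=l_m^{-1} \cdots l_1^{-1} \, g \, r_1^{-1} \cdots r_m^{-1}.$$
To show that $T$ is not strongly $n$-distal, it suffices to realize the following conditions:
\begin{enumerate}[(a)]
\item $(x_i)_{i \neq 0}$ is indiscernible over $D_1, \ldots, D_n$;
\item $\varphi(x_i,w(D))$ holds if and only if $i \neq 0$;
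\item $(x_i)_{i \in \Q}$ is indiscernible over $D_1, \ldots, D_m$;
\item for each $j \le m$, the sequence $(x_i)_{i \in \Q}$ is indiscernible over $\{D_l : l \neq j\}$.
\end{enumerate}
By compactness, it is enough to realize (a)--(c) together with finitely many instances of (d).

Let $N$ be large.
Take $N^m$ of the pairs $(J_\tau,w_\tau)$, and reindex them by $\tau \in \{1, \ldots, N\}^m$.
For a string $\rho$ of length at most $m$, let $g_\rho$ be the product, in lexicographic order, of the $w_\sigma$ such that $\sigma$ extends $\rho$.
Let $g$ be the product of all of them.
For each $\tau$ and each $j \le m$, put
$$l_j(\tau)=\prod_{\beta<\tau_j} g_{\tau_1 \ldots \tau_{j-1}\beta}, \qquad r_j(\tau)=\prod_{\beta>\tau_j} g_{\tau_1 \ldots \tau_{j-1}\beta},$$
and let $D_j(\tau)=(l_j(\tau),r_j(\tau))$ and $D_n(\tau)=g$.
Then $w(D(\tau))=w_\tau$, and $w_\tau$ is not a factor in any of $D_1(\tau), \ldots, D_m(\tau)$.
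By Lemma \ref{many}, the sequence $J_\tau$ and the tuple $D(\tau)$ satisfy (a)--(c) for every $\tau$.

An instance of (d) is given by some $j \le m$, a formula
$$\chi(\bar x, D_{j+1}, \ldots, D_m \, ; \, D_1, \ldots, D_{j-1}, D_n),$$
and two increasing tuples $\bar\imath^{\,0}, \bar\imath^{\,1}$ from $\Q$ on which the formula should have the same truth value.
Fix all the coordinates of $\tau$ except the $j$th, and write $\tau(\beta)$ for the index whose $j$th coordinate is $\beta$.
The tuple $e=(D_1(\tau(\beta)), \ldots, D_{j-1}(\tau(\beta)),g)$ does not depend on $\beta$.
For $\epsilon=0,1$, let
$$z_\beta^\epsilon=\big(a_{\tau(\beta),\bar\imath^{\,\epsilon}}, D_{j+1}(\tau(\beta)), \ldots, D_m(\tau(\beta))\big).$$
If $j<l \le m$, then every factor $w_\sigma$ in $D_l(\tau(\beta))$ has $\sigma_l \neq \tau_l$, so $\sigma$ is not one of the indices $\tau(\beta')$.
Thus, by Lemma \ref{many} (i), changing $\epsilon(\beta)$ for a single $\beta$ does not change the type of $(z_\beta^{\epsilon(\beta)})_{\beta \le N}$.
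By Lemma \ref{vc}, the instance fails for at most $\mathrm{vc}(\chi)$ values of $\beta$.

Hence each instance of (d) fails for a proportion at most $\mathrm{vc}(\chi)/N$ of the indices $\tau$.
Given finitely many instances, some $\tau$ satisfies all of them when $N$ is large enough.
\end{proof}

\subsection{Dense pairs}

Let $T_0$ be a complete o-minimal $L$-theory that expands the theory of ordered abelian groups with a distinguished positive element.
A \emph{dense pair} is a model of $T_0$ with a predicate for a proper dense elementary substructure.
Let $(\M,N)$ be a monster model of the theory of dense pairs, and let dcl denote definable closure in $L$.
We need two facts (see \cite{vdD}, Section 2, and \cite{BV}, Section 2).
First, if $A$ is small, then every interval contains an element outside $\mathrm{dcl}(N \cup A)$.
Second, two tuples that are dcl-independent over $N$ and have the same $L$-type have the same type in the pair.

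\begin{proposition}\label{pairs}
The theory of dense pairs of models of $T_0$ is not $n$-distal for any $n$.
\end{proposition}

\begin{proof}
By the first fact and Ramsey's theorem, there is an indiscernible sequence $(a_i)_{i \in \Q}$ that is dcl-independent over $N$.
Mark indices $s_0<\cdots<s_n$.
The $L$-type of $a_{s_0}$ over the other elements is not algebraic.
By o-minimality and saturation, its set of realizations contains an interval.
Since $N$ is dense, it has a realization $b$ such that $b+a_{s_1}+\cdots+a_{s_n} \in N$.

Let $J$ be obtained by replacing $a_{s_0}$ with $b$.
Then $J$ is $L$-indiscernible.
Each $J \sm s_j$ is dcl-independent over $N$, since for $j \ge 1$ the elements $b$ and $a_{s_j}$ are interdefinable over $N$ and the remaining elements.
By the second fact, each $J \sm s_j$ is indiscernible in the pair.
However, $J$ is not, because a sum of $n+1$ unmarked elements is never in $N$.
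\end{proof}

\section{Valued algebras}

From now on, we fix an odd prime $p$ and an integer $n \ge 2$.
All vector spaces are over $\F_p$.

\subsection{Valued vector spaces}

\begin{definition}
A \emph{valued family} is a finite family of vector spaces $V_k$ together with a map $v$ from their disjoint union to a linear order with a largest element $\infty$, such that
\begin{enumerate}[(i)]
\item $v(x)=\infty$ if and only if $x=0$;
\item $v(\lambda x)=v(x)$ for $\lambda \in \F_p^\times$, and $v(x+y) \ge \min(v(x),v(y))$ for $x,y \in V_k$;
\item if $v(x)=v(y) \neq \infty$, then $x$ and $y$ are in the same $V_k$, and $v(x-\lambda y)>v(x)$ for some $\lambda \in \F_p$.
\end{enumerate}
We regard it as a structure in the language $L_0$ that has the vector space operations on each sort and the relations $v(x)<v(y)$.
\end{definition}

Given a basis of each $V_k$ and a linear order on the union of these bases, we get a valued family by letting $v(x)$ be the least basis vector that occurs in $x$.
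We then call the union an \emph{ordered basis} of the family.
In a finite valued family, any choice of one vector of each value other than $\infty$ is an ordered basis.
In particular, an ordered basis of a substructure extends to one of the whole family.

The next lemma is a quantifier-free form of distality for valued families.
It is proved by the usual analysis of pseudo-Cauchy sequences (compare \cite{ACGZ}).
In the lemma, types and indiscernibility refer to quantifier-free $L_0$-formulas.

\begin{lemma}\label{onecut}
Let $(c_t)_{t \in K}$ be an indiscernible sequence of tuples in a valued family, and let $s \in K$ be marked.
If $(c_t)_{t \neq s}$ is indiscernible over $B$, then $c_s$ has the same type over $B$ as the other $c_t$.
\end{lemma}

\begin{proof}
Fix indices $t_{-3}<t_{-2}<t_{-1}<s<t_1<t_2<t_3$.
Let $x_t=\ell(c_t)+b$, where $\ell$ is a linear term and $b$ is in the span of $B$.
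We claim that for $t \in \{t_{-1},s,t_1\}$, one of the following holds:
\begin{itemize}
\item $v(x_t)$ does not depend on $t$;
\item $v(x_t)$ is strictly monotone in $t$, and it equals $v(\ell(c_t)-\ell(c_{t^*}))$, where $t^*$ is a fixed one of $t_{-3}$ and $t_3$.
\end{itemize}

This is clear if $\ell(c_t)$ is constant, so suppose it is not.
Write $d(t,t')=v(x_t-x_{t'})$, which does not involve $b$.
For $t<t'<t''$, the two smallest of $d(t,t')$, $d(t',t'')$ and $d(t,t'')$ are equal, and the pattern does not depend on the indices.
If all three were equal, then infinitely many vectors would have pairwise differences of one value, which is impossible by (iii) since $\F_p$ is finite.
Nor can $d(t,t'')$ be larger than the other two.
Indeed, for $t<t'<t''<t'''$ we would have both $d(t',t'')=d(t,t')=d(t',t''')$ and $d(t',t''')>d(t',t'')$.
Thus, after possibly reversing $K$, we have $d(t,t')=\gamma_t$ for $t<t'$, where $\gamma_t$ is strictly increasing.

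The truth value of $v(x_t)<v(x_t-x_{t'})$ is the same for all unmarked $t<t'$.
If it is true, then $v(x_t)$ is constant for unmarked $t$.
It takes the same value at $s$, because $v(x_{t_{-1}}-x_s)=\gamma_{t_{-1}}>v(x_{t_{-1}})$.
If it is false, then $v(x_{t_2}) \ge \gamma_{t_2}>\gamma_t=v(x_t-x_{t_2})$ for $t<t_2$, and so $v(x_t)=\gamma_t$.
This proves the claim.

Every atomic formula over $B$ is a Boolean combination of formulas $v(x_t)<v(x'_t)$, with $x_t$ and $x_t'$ of the above form.
Such a formula has the same truth value at $t_{-1}$ and $t_1$.
If at least one side is constant, then by monotonicity it has this truth value at $s$ too.
If neither is, then at these three indices it is equivalent to a formula in $(c_{t_{-3}},c_t,c_{t_3})$ without parameters, and we use the indiscernibility of the whole sequence.
\end{proof}

Before going on, we use the lemma to show that Theorem \ref{collapse} fails without NIP.

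\begin{proposition}\label{strongex}
There is an expansion of an abelian group that is strongly $n$-distal but not $(n-1)$-distal.
\end{proposition}

\begin{proof}
Consider the finite valued families with one space $V$, equipped with an $n$-linear form $f:V^n \to \F_p$.
They can be amalgamated by merging ordered bases and letting $f$ vanish on the new tuples of basis vectors.
The Fra\"iss\'e limit is $\o$-categorical and has quantifier elimination (\cite{Ho}, Theorem 7.4.1).

Let $J$, $s$ and $D_1, \ldots, D_n$ be as in the definition of strong $n$-distality, let $D=\bigcup_l D_l$, and let $F \ni s$ be finite.
Choose an interval around $s$ that contains no other index from $F$, and replace $s$ by some other $t$ in this interval.
By Lemma \ref{onecut}, applied with $B=a_{F \sm \{s\}} \cup D$, this does not change the quantifier-free $L_0$-type of $a_F$ over $D$.
It does not change the value of $f$ on any tuple of elements from $a_F \cup D$ either, since a tuple that meets $a_s$ has at most $n-1$ entries from $D$.
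By multilinearity and quantifier elimination, the type of $a_F$ over $D$ is unchanged.
Hence $J$ is indiscernible over $D$.

For the second statement, take an ordered basis $(x_i)_{i \in \Q}$ and mark $s_1<\cdots<s_n$.
Let $f(x_{s_1}, \ldots, x_{s_n})=1$, and let $f$ vanish on all other tuples of basis vectors.
This structure embeds in the limit.
The sequence $(x_i)$ is not indiscernible, but it becomes so if any one $s_j$ is omitted.
\end{proof}

We now pass from sequences to arrays.
The following lemma plays the role for $n$-distality that the composition lemma of Chernikov and Hempel \cite{CH2} plays for $n$-dependence.

\begin{lemma}\label{array}
Suppose a valued family is $\emptyset$-definable in $\M^{eq}$.
Let $J=(a_i)_{i \in I}$, and let $P$ be a nonempty set of marked indices such that $J \sm s$ is indiscernible for every $s \in P$.
For each finite $E \subseteq I$ with $P \not\subseteq E$, let $u(E)$ be a finite tuple of vectors, obtained from $a_E$ by an $\emptyset$-definable function that depends only on $|E|$.

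Let $F \subseteq I$ be finite, and let $f:F \to I \sm P$ be strictly increasing.
Then the arrays
$$(u(E) : E \subseteq F, \ P \not\subseteq E) \quad \textrm{and} \quad (u(f(E)) : E \subseteq F, \ P \not\subseteq E)$$
have the same quantifier-free $L_0$-type.
\end{lemma}

\begin{proof}
For a nonempty $R \subseteq P$, we prove the statement with the condition $R \not\subseteq E$ in place of $P \not\subseteq E$, for all $F$ and $f$, by induction on $|R|$.
If $R=\{s\}$, it holds because $J \sm s$ is indiscernible.

Let $R=R' \cup \{s\}$, where $R' \neq \emptyset$ and $s \notin R'$.
If $s \notin F$, we again use that $J \sm s$ is indiscernible, so suppose $s \in F$.
Choose an interval $K$ around $s$ that contains no other index from $F \cup P$.
For $t \in K$, put
$$c_t=\big(u((E \sm \{s\}) \cup \{t\}) : s \in E \subseteq F, \ R' \not\subseteq E\big), \qquad B=\big(u(E) : E \subseteq F \sm \{s\}\big).$$
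The array for $R$ consists of $c_s$ and $B$.

None of the sets that occur in the tuples $c_t$ contains $R'$.
We may therefore apply the induction hypothesis to the sets $(F \sm \{s\}) \cup \{t_1, \ldots, t_m\}$, where $t_1<\cdots<t_m$ are in $K$.
It shows that $(c_t)_{t \in K}$ is indiscernible for quantifier-free $L_0$-formulas.
Since $J \sm s$ is indiscernible, $(c_t)_{t \neq s}$ is indiscernible over $B$.
By Lemma \ref{onecut}, $(c_s,B)$ and $(c_t,B)$ have the same quantifier-free $L_0$-type for $t \neq s$.
Finally, $(c_t,B)$ is computed from $J \sm s$, so it has the same type as the array given by $f$.
\end{proof}

\subsection{The generic valued algebra}

\begin{definition}
A \emph{valued algebra} is a valued family $V_0, \ldots, V_n$ together with bilinear maps
$$V_0 \times V_k \to V_{k+1}, \quad (x,y) \mapsto xy \qquad (1 \le k \le n-1),$$
such that $v(xy)>v(x)$ and $v(xy)>v(y)$ for all nonzero $x$ and $y$.
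\end{definition}

If there is an ordered basis, it is enough to check the inequalities for basis vectors $x$ and $y$.
This is because every basis vector that occurs in a vector $z$ has value at least $v(z)$.

\begin{remark}\label{monomials}
The subalgebra generated by a tuple of vectors is spanned by the generators and their products $x_1(x_2(\cdots(x_l y)\cdots))$.
We call all of these \emph{monomials}.
A monomial has at most $n$ factors.
A product of monomials, when defined, is again a monomial.
Thus the quantifier-free type of a tuple is determined by the quantifier-free $L_0$-type of the list of its monomials.
\end{remark}

Finite valued algebras can be amalgamated.
Indeed, given two extensions of one algebra, extend an ordered basis of it to each of them.
Order the union of the two bases compatibly, keep the existing products, and let all other products of basis vectors be $0$.
By Remark \ref{monomials}, the class is uniformly locally finite.
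Hence it has a Fra\"iss\'e limit $\A$, which is $\o$-categorical and has quantifier elimination, and every countable valued algebra embeds in $\A$ (\cite{Ho}, Sections 7.1 and 7.4).
From now on, $V_0, \ldots, V_n$ are the sorts of $\A$.

\begin{lemma}\label{defval}
Let $1 \le k \le n-1$, and let $x \in V_0$ and $y \in V_k$ be nonzero.
Then
$$xV_k=\{w \in V_{k+1} : v(w)>v(x)\}, \qquad V_0y=\{w \in V_{k+1} : v(w)>v(y)\},$$
and these sets are infinite.
Moreover, the relations $v(a)<v(b)$ are $\emptyset$-definable from the vector space operations and the products.
\end{lemma}

\begin{proof}
We may extend a finite subalgebra by a new basis vector of any sort, in any position of the order, with all its products equal to $0$.
Hence the values of each sort are dense and unbounded among the values other than $\infty$.
In particular, the sets on the right are infinite.

Let $w \in V_{k+1}$ and $v(w)>v(x)$.
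Choose an ordered basis, containing $x$, for the subalgebra generated by $x$ and $w$.
Add a new basis vector $y' \in V_k$ below all the others.
Let $xy'=w$, and let the other products of basis vectors with $y'$ be $0$.
This is a valued algebra, so the extension is realized in $\A$, and $w \in xV_k$.
The other inclusion holds by definition, and the second equality is proved in the same way.

For a nonzero vector $a$, let $S(a)=\{x \in V_0 \sm \{0\} : v(x)<v(a)\}$.
By density, $v(a)<v(b)$ if and only if $S(a) \subsetneq S(b)$, so it suffices to define $S(a)$.
If $a \in V_k$ with $k \ge 2$, then $x \in S(a)$ if and only if $a \in xV_{k-1}$.
If $a \in V_0$, then by density $x \in S(a)$ if and only if $xV_1 \not\subseteq aV_1$.
If $a \in V_1$, then $x \in S(a)$ if and only if $xV_1 \not\subseteq V_0a$.
\end{proof}

\section{Pure groups of finite distality rank}

Distality rank is not preserved under reducts, and we do not want to rely on naming arbitrary parameters.
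Thus it is not enough to find a group that interprets $\A$.
We will construct a group in which $\A$ can be recovered using only algebraic parameters, and whose types we can describe completely.

\subsection{Coding the algebra in a group}

Let $V=V_0 \oplus \cdots \oplus V_n$, with projections $e_0, \ldots, e_n$, and let $Z=V_0 \oplus \cdots \oplus V_{n-1} \subseteq V$.
For $z,z' \in Z$, put
$$z \wedge z'=\sum_{k=1}^{n-1} \big((e_0z)(e_kz')-(e_0z')(e_kz)\big) \in V.$$
If $z \neq 0$, then $z \wedge Z$ is infinite by Lemma \ref{defval}.
Indeed, if $e_0z \neq 0$, we let $z'$ range over $V_1$, and otherwise over $V_0$.

Let $C$ be a vector space with basis $t_0, \ldots, t_n, q, q', r$.
Put
$$W=V \oplus Z, \qquad X=C \oplus W, \qquad Y=V \oplus V \oplus V \oplus W.$$
We denote the inclusions of the four summands of $Y$ by $\iota_0$, $\iota_1$, $\iota_2$ and $\kappa$, and we identify $V$ with $V \oplus 0 \subseteq W$.
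Define an alternating bilinear map $X \times X \to Y$ by $[C,C]=0$ and
\begin{align*}
[t_k,(u,z)] &= \iota_0(e_ku), & [r,(u,z)] &= \iota_2(u), \\
[q,(u,z)] &= \iota_1(u)+\iota_2(z), & [q',(u,z)] &= \kappa(u,z), \\
[(u,z),(u',z')] &= \iota_0(z \wedge z').
\end{align*}
Only the last bracket uses the products of $\A$.
The purpose of the others is to make the summands and the identifications between them definable.

Let $G$ be the set $X \oplus Y$ with the operation
$$(x,y)(x',y')=\Big(x+x', \ y+y'+\frac{1}{2}[x,x']\Big).$$
This is a group of exponent $p$ and nilpotency class $2$.
The commutator of $(x,y)$ and $(x',y')$ is $(0,[x,x'])$, so the vector space addition of $X \oplus Y$ is definable from the group operation.
Since $G$ is interpretable in $\A$, it is $\o$-categorical.

\begin{lemma}\label{coding}
The centre of $G$ is $Y$, so $X=G/Y$ is a sort of $G^{eq}$.
The subspaces $V$ and $W$ of $X$ are $\emptyset$-definable.
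After naming the elements of the finite set $X/W$, the following are $\emptyset$-definable in $G^{eq}$: the elements of $C$, the maps $e_k$, $\iota_j$ and $\kappa$, the map $(u,z) \mapsto z$ from $W$ to $V$, and the valued algebra $\A$ on the subspaces $V_k \subseteq V$.
\end{lemma}

\begin{proof}
If $c \in C$ is nonzero and $w \in W$, then $[c+w,V]=[c,V]$, and this set is infinite by the definition of the bracket.
If $x=(u,z) \in W$ and $z \neq 0$, then $[x,W]=\iota_0(z \wedge Z)$ is infinite.
If $u \in V$, then $[u,X]=[u,C]$ has at most $|C|$ elements, and it is nonzero unless $u=0$.
It follows that the centre is $Y$, that $V=\{x \in X : |[x,X]| \le |C|\}$, and that $W=\{x \in X : [x,V]=0\}$.

Name now the elements of $X/W$.
For $c \in C$, the map $u \mapsto [c,u]$ on $V$ depends only on the coset $c+W$, so it is definable.
This gives the maps $\iota_0e_k$, their sum $\iota_0$, and the maps $\iota_1$ and $\iota_2$.
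Since $\iota_0$ is injective, each $e_k$ is definable.

For $w,w' \in W$, we have
$$[q+w,q'+w'] \equiv [q,w']-\kappa(w) \pmod{\iota_0V}.$$
The right side lies in $\iota_0V$ only if $w=w'=0$.
Hence $(q,q')$ is the unique pair in $(q+W) \times (q'+W)$ whose bracket is in $\iota_0V$, and so $q$ and $q'$ are definable.
Then $C=\{x \in X : [q,x]=0\}$ is definable, and it has exactly one element in each coset of $W$.

Now $\kappa$ is the map $w \mapsto [q',w]$, and $z$ can be read off from $[q,(u,z)]$.
The bracket on $W$ gives the operation $\wedge$.
For $x \in V_0$ and $y \in V_k$ with $1 \le k \le n-1$, we have $xy=x \wedge y$.
The valuation is then definable by Lemma \ref{defval}.
\end{proof}

Let $G^*$ be $G$ with the elements of $X/W$ named.
By Lemma \ref{coding}, an element of $X$ is definably determined by its $C$-component and a finite list of vectors from the sorts of $\A$.
We call these vectors its \emph{coordinates}.
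In the same way, an element of $Y$ is determined by a finite list of coordinates.
In both cases the coordinates are linear functions of the element.

The splitting $G=X \oplus Y$ is not definable, so an arbitrary element of $G$ has no coordinates in $Y$.
The next lemma says that this is the only information lost.
For $g \in G$, we write $\bar g$ for its image in $X$.

\begin{lemma}\label{types}
Let $g=(g_1, \ldots, g_m)$ and $g'=(g'_1, \ldots, g'_m)$ be tuples in a model of $\mathrm{Th}(G^*)$.
Suppose that $\bar g_i$ and $\bar g_i'$ have the same $C$-component for each $i$, and that $\bar g$ and $\bar g'$ satisfy the same linear relations.
Let $\ell(g)$ list the coordinates of the elements $\bar g_i$, and the coordinates of the elements $\sum_i \lambda_ig_i \in Y$ for all $\lambda$ such that $\sum_i \lambda_i \bar g_i=0$.
If $\ell(g)$ and $\ell(g')$ have the same quantifier-free type in the valued algebra, then $g$ and $g'$ have the same type.
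\end{lemma}

\begin{proof}
By $\o$-categoricity, we may assume the tuples are in $G^*$.
Some automorphism of $\A$ takes $\ell(g)$ to $\ell(g')$.
Acting on coordinates and fixing $C$, it induces an automorphism of $G^*$.
After applying it, we have $\bar g=\bar g'$, and $\sum_i \lambda_i(g'_i-g_i)=0$ whenever $\sum_i \lambda_i\bar g_i=0$.
Hence there is a linear map $h:X \to Y$ such that $h(\bar g_i)=g'_i-g_i$ for each $i$.
The map $(x,y) \mapsto (x,y+h(x))$ is an automorphism of $G^*$ that takes $g$ to $g'$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{MAIN}
Let $n \ge 2$, and let $p$ be an odd prime.
Then there is an $\o$-categorical group of exponent $p$ and nilpotency class $2$ whose theory in the pure group language is $n$-distal but not $(n-1)$-distal.
\end{theorem}

\begin{proof}
We show that $G$ is such a group.
By Remark \ref{aclremark}, we may work with $G^*$.

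We prove first that $G^*$ is $n$-distal.
Let $J=(a_i)_{i \in I}$ be a sequence of $d$-tuples, and let $P$ be a set of $n+1$ marked indices such that $J \sm s$ is indiscernible for every $s \in P$.
For $\lambda \in \F_p^d$, we write $\lambda a_i$ for the corresponding linear combination of the entries of $a_i$, and $\lambda\bar a_i$ for its image in $X$.
Since $|P| \ge 3$, all the increasing pairs from $J$ have the same type.
Thus the $C$-components of $\bar a_i$ do not depend on $i$, and for each $\lambda$, the elements $\lambda\bar a_i$ are either all equal or all distinct.
Let $\Lambda$ be the space of those $\lambda$ for which they are all equal.

\begin{claim}\label{relations}
Let $F \subseteq I$ be finite, and let $o \in I$.
Then $\sum_{i \in F} \lambda_i\bar a_i=0$ if and only if every $\lambda_i$ is in $\Lambda$ and $(\sum_i \lambda_i)\bar a_o=0$.
\end{claim}

\begin{proof}
The implication from right to left is clear.
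Apply Lemma \ref{array}, letting $u(E)$ list the coordinates of the entries of $\bar a_i$ for $i \in E$.
It shows that a linear relation that holds for $F$ also holds for every set of unmarked indices of the same size.
Comparing two such sets that differ only in the position corresponding to $i$, we get $\lambda_i \in \Lambda$.
The second condition follows.
\end{proof}

Let $F \subseteq I$ be finite and $f:F \to I \sm P$ strictly increasing.
We have to show that $a_F$ and $a_{f(F)}$ have the same type.
Enlarging $F$, we may assume that it contains an unmarked index $o$.
By Claim \ref{relations}, the tuples $\bar a_F$ and $\bar a_{f(F)}$ satisfy the same linear relations.
For each such relation,
\begin{equation}\label{decomp}
\sum_{i \in F} \lambda_ia_i=\sum_{i \in F} (\lambda_ia_i-\lambda_ia_o)+\Big(\sum_{i \in F} \lambda_i\Big)a_o,
\end{equation}
and each term on the right is in $Y$.

By the \emph{generators for $(F,o)$} we mean the coordinates of the following elements:
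\begin{itemize}
\item the entries of $\bar a_i$, for $i \in F$;
\item $\lambda a_i-\lambda a_o$, for $\lambda \in \Lambda$ and $i \in F$;
\item $\mu a_o$, for those $\mu \in \F_p^d$ such that $\mu\bar a_o=0$.
\end{itemize}
By (\ref{decomp}), the vectors in $\ell(a_F)$ are linear combinations of these generators.
The vectors in $\ell(a_{f(F)})$ are the same combinations of the generators for $(f(F),f(o))$.
By Lemma \ref{types} and Remark \ref{monomials}, it therefore suffices to show that the two lists of monomials in the generators have the same quantifier-free $L_0$-type.

Each generator depends on $a_o$ and at most one other $a_i$, and a monomial has at most $n$ factors.
Hence each monomial is a monomial in the generators for $(E,o)$, where $E \subseteq F$ consists of $o$ and at most $n$ other indices.
Since $o$ is unmarked and $|P|=n+1$, we have $P \not\subseteq E$.
Now apply Lemma \ref{array}, letting $u(E)$ list all the monomials in the generators for $(E,o')$, for all $o' \in E$.
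This gives the required equality of types, so $J$ is indiscernible.

It remains to show that $G^*$ is not $(n-1)$-distal.
Let $P=\{s_1<\cdots<s_n\} \subset \Q$.
We define a countable valued algebra by giving an ordered basis.
It consists of
\begin{itemize}
\item a vector $x_i$ of sort $0$ for each $i \in \Q$;
\item a vector $y_S$ of sort $|S|$ for each $S \subset \Q$ with $1 \le |S| \le n-1$;
\item a single vector $y_P$ of sort $n$.
\end{itemize}
The basis is ordered first by sort, and then lexicographically by the indices.
Let $x_iy_S=y_{S \cup \{i\}}$ if $i>\max S$ and $y_{S \cup \{i\}}$ is one of the basis vectors, and let $x_iy_S=0$ otherwise.
A nonzero product has a higher sort than its factors, so this is a valued algebra.

Embed it in $\A$, and let $a_i=(x_i,y_{\{i\}})$, regarded as a pair of elements of $V \subseteq X \subseteq G$.
If $P \not\subseteq F$, then the isomorphism type of the subalgebra generated by $a_F$, with its generators listed in order, depends only on $|F|$.
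The algebra $\A$ is homogeneous, and its automorphisms induce automorphisms of $G^*$.
Hence $(a_i)_{i \neq s}$ is indiscernible in $G^*$ for every $s \in P$.

On the other hand, for $i_1<\cdots<i_n$, the product
$$x_{i_n}(\cdots(x_{i_2}y_{\{i_1\}})\cdots)$$
is nonzero if and only if $\{i_1, \ldots, i_n\}=P$.
By Lemma \ref{coding}, this is an $\emptyset$-definable condition on $(a_{i_1}, \ldots, a_{i_n})$ in $G^*$.
Thus $(a_i)_{i \in \Q}$ is not indiscernible, and $G^*$ is not $(n-1)$-distal.
\end{proof}

\end{document}
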